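\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{definition}[equation]{Definition}

\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\F{\mathbb F}
\def\CP{\C P}
\def\cO{\mathcal O}
\def\cF{\mathcal F}
\def\fs{\mathfrak s}
\def\ft{\mathfrak t}
\def\tC{\widetilde C}
\def\CFK{\mathit{CFK}}
\DeclareMathOperator{\sign}{sign}

\title[Rational cuspidal curves on surfaces of rank one]{Heegaard Floer homology and rational cuspidal curves on surfaces of rank one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Borodzik and Livingston proved an identity between the semigroups of the singular points of a rational cuspidal plane curve and the Hilbert function of $\CP^2$. We extend it, as an equality, to Weil divisors on normal projective surfaces that are rational homology manifolds with definite intersection form. These include all log del Pezzo surfaces of rank one. The curve may pass through singular points of the surface, and its cusps need not be planar. The identity fails in Picard rank two. For real curves with one cusp, however, it holds on every smooth real rational surface whose Picard rank over $\R$ is one.
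\end{abstract}
\maketitle

\section{Introduction}

Let $C$ be an irreducible curve on a complex projective surface $X$. We call $C$ \emph{rational cuspidal} if its normalization is a bijection $\CP^1\to C$. Each singular point $z_i$ of such a curve has a semigroup $S_i$, formed by the vanishing orders of regular functions, and a counting function $R_i(k)=\#(S_i\cap[0,k))$. A count of zeros shows that a line bundle of degree $e$ on $C$ has at most
\[
R_1\diamond\cdots\diamond R_n(e+1)=\min_{k_1+\dots+k_n=e+1}\bigl(R_1(k_1)+\dots+R_n(k_n)\bigr)
\]
independent sections. Borodzik and Livingston discovered that for $X=\CP^2$ every line bundle restricted from $X$ attains this bound. We ask on which other surfaces this happens.

The main theorem allows non-rational singularities and divisors that are not Cartier. Here is a special case that needs no further notation.

\begin{theorem}\label{thm:first}
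Let $X$ be a normal projective surface of Picard rank one with rational singularities and with $-K_X$ ample. Let $C\subset X$ be a rational cuspidal curve. Then every Cartier divisor $A$ with $A\cdot C<C^2$ satisfies
\[
R_1\diamond\cdots\diamond R_n(A\cdot C+1)=h^0(X,\cO_X(A)).
\]
\end{theorem}

The argument has three parts.
\begin{enumerate}
\item We remove from $X$ a connected neighborhood of all singular points of $X$ and of $C$, and reverse the orientation. The result is a negative definite 4--manifold in which the rest of $C$ is a disk bounding a plumbed knot. Each Weil divisor $A$ then gives a non-torsion class in the knot Floer homology of this knot.
\item Lattice homology converts that class into a divisor $L$ over $A$, on a resolution of $X$, with $\chi(L)\ge0$ and $\chi(L-\tC)\ge0$. Here $\tC$ is the proper transform of $C$.
\item The direct image of $\cO(L)$ bounds the counting functions from above. This step works directly with vanishing orders. It needs no formula for the semigroups in terms of Alexander polynomials.
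\end{enumerate}

\subsection{The theorem of Borodzik and Livingston}
The case $X=\CP^2$ of Theorem~\ref{thm:first} is the following.

\begin{theorem}[{\cite[Theorems 5.4 and 6.5]{BL}}]\label{thm:BL}
A rational cuspidal plane curve of degree $d$ satisfies $R_1\diamond\cdots\diamond R_n(jd+1)=(j+1)(j+2)/2$ for $-1\le j\le d-2$.
\end{theorem}

The inequality `$\ge$' was proved earlier in \cite{FLMN}, where equality was conjectured for one cusp. Theorem~\ref{thm:BL} was interpreted through lattice cohomology in \cite{BN}, and refined at the middle value of $j$ in \cite{BH}. For plane curves of positive genus \cite{BCG,BHL}, or with certain non-cuspidal singularities \cite{BLZ1}, it becomes a pair of inequalities. On Hirzebruch surfaces Borodzik and Moe \cite{BM} proved the analogue of `$\ge$'. In the literature known to us, the equality is established only for the plane.

Our main result is Theorem~\ref{thm:main}. It covers all the surfaces of Definition~\ref{def:definite}, which need not be toric or even rational. Theorem~\ref{thm:dp} removes every restriction on the divisor when $-K_X$ is ample. Example~\ref{ex:ranktwo} shows that the identity cannot be extended to all surfaces of rank two. Theorem~\ref{thm:real} nevertheless proves it, for real curves with one cusp, on a class of surfaces whose complex Picard rank goes up to nine.

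The use of Floer homology for this problem is due to \cite{BL}. Our other tools are Zemke's link cobordism maps \cite{Ze1,Ze2}, the lattice description of knot Floer homology \cite{Ne,OSS,BLZ2}, and, in the real case, an inequality of Baraglia \cite{Ba}. We obtain no new restriction on curves in $\CP^2$ itself. We also do not know whether the hypothesis on links in Definition~\ref{def:definite}, or the hypothesis of one cusp in Theorem~\ref{thm:real}, can be dropped.

\section{Background: normal surfaces and rational cuspidal curves}

This section introduces the surfaces and the counting functions, and contains the algebraic half of the proof.

\subsection{Definite surfaces}
Let $X$ be a normal projective surface over $\C$. Let $\pi\colon Z\to X$ be a resolution whose exceptional curves $E_1,\dots,E_r$ form a simple normal crossing divisor $E$.

\begin{definition}\label{def:definite}
We call $X$ \emph{definite} if
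\begin{itemize}
\item the links of its singular points are rational homology spheres, that is, each connected component of $E$ is a tree of rational curves; and
\item the orthogonal complement of $E_1,\dots,E_r$ in $H^2(Z;\R)$ is positive definite.
\end{itemize}
\end{definition}

By the Hodge index theorem, the second condition says that $h^{1,1}(Z)=r+1$. Examples are the quotients of $\CP^2$ by finite groups, all rational homology projective planes with quotient singularities, and K3 surfaces with rational double points of total Milnor number $19$.

The surfaces of Theorem~\ref{thm:first} are definite. Indeed, rational singularities are $\Q$--factorial and have rational homology sphere links. Moreover $h^0(K_Z)=0$, so $b_2(Z)$ equals the Picard rank $r+1$ of $Z$.

\begin{lemma}\label{lem:b1}
If $X$ is definite, then $b_1(Z)=0$.
\end{lemma}
\begin{proof}
Otherwise $Z$ carries a holomorphic $1$--form $\alpha\ne0$. The class of $i\alpha\wedge\bar\alpha$ is nonzero, since it pairs positively with a K\"ahler class. It has square zero and vanishes on rational curves. This contradicts the definition.
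\end{proof}

\subsection{Value sets}
Let $C\subset X$ be a rational cuspidal curve with normalization $\nu\colon\CP^1\to C$. Fix points $z_1,\dots,z_n\in C$, with $n\ge1$, which include all singular points of $C$ and all singular points of $X$ lying on $C$.

For a Weil divisor $A$ on $X$ put
\[
\cO_C(A)=\cO_X(A)/\cO_X(A-C).
\]
This is a torsion-free sheaf of rank one on $C$. Its pullback by $\nu$, modulo torsion, is a line bundle $\cO(e)$ on $\CP^1$, and $\cO_C(A)\subset\nu_*\cO(e)$. We write $e=e(A)$.

\begin{definition}
The \emph{value set} $S_i^A\subset\Z_{\ge0}$ consists of the vanishing orders at $z_i$ of nonzero germs of $\cO_C(A)$, regarded as germs of $\cO(e)$. For $k\in\Z$ set
\[
R_i^A(k)=\#\bigl(S_i^A\cap[0,k)\bigr),\qquad R^A=R_1^A\diamond\cdots\diamond R_n^A .
\]
\end{definition}

If $A$ is Cartier, then $e(A)=A\cdot C$ and $S_i^A=S_i$. In general, $R_i^A(k)$ is the codimension, in the stalk of $\cO_C(A)$ at $z_i$, of the germs of order at least $k$. Each $R_i^A$ is non-decreasing, with increments at most $1$. The same then holds for $R^A$, so
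\begin{equation}\label{eq:lip}
R^A(k+l)\le R^A(k)+\max(l,0)\qquad\text{for all }k,l\in\Z .
\end{equation}
At a smooth point of $C$ the counting function is $\max(k,0)$. By \eqref{eq:lip}, adding such points to the list does not change $R^A$.

From now on we choose $\pi$ so that it is an isomorphism exactly over the complement of the singular points of $X$ and of the $z_i$, and so that $E+\tC$ has simple normal crossings. Since $C$ has one branch at $z_i$, the curve $\tC\cong\CP^1$ meets $\pi^{-1}(z_i)$ in a single point.

\subsection{Two estimates}
The first estimate is the B\'ezout argument of \cite[Proposition 2]{FLMN}.

\begin{lemma}\label{lem:bezout}
We have $h^0(C,\cO_C(A))\le R^A(e+1)$.
\end{lemma}
\begin{proof}
Let $\sum k_i=e+1$. Vanishing to order at least $k_i$ at each $z_i$ imposes at most $\sum R_i^A(k_i)$ linear conditions. A section satisfying them is a section of $\cO(e)$ with more than $e$ zeros, so it vanishes.
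\end{proof}

\begin{lemma}\label{lem:upper}
Let $L$ be a divisor on $Z$ with $\pi_*L=A$. Then
\[
R^A(e+1)\le\chi(\cO_X(A))-\min\bigl(\chi(L),\chi(L-\tC)\bigr).
\]
\end{lemma}
\begin{proof}
The sheaf $\pi_*\cO_Z(L)$ is a subsheaf of $\cO_X(A)$ of some finite colength $\lambda$. The Leray spectral sequence gives $\chi(\pi_*\cO_Z(L))=\chi(L)+h^0(R^1\pi_*\cO_Z(L))$. Therefore
\[
\lambda\le\chi(\cO_X(A))-\chi(L).
\]

Away from the $z_i$, the line bundles $\cO_Z(L)|_{\tC}$ and $\cO(e)$ are both identified with $\cO_C(A)$. Hence $\cO_Z(L)|_{\tC}=\cO(e)(-\sum k_iz_i)$ for integers $k_i$ with $\sum k_i=e-L\cdot\tC$. Every germ of $\pi_*\cO_Z(L)$ at $z_i$ restricts on $C$ to a germ of order at least $k_i$. It follows that
\[
\lambda\ge\sum R_i^A(k_i)\ge R^A(e-L\cdot\tC).
\]

Finally, $\chi(L)-\chi(L-\tC)=L\cdot\tC+1$, because $\tC$ is a smooth rational curve. So \eqref{eq:lip} gives
\[
R^A(e+1)\le\chi(\cO_X(A))-\chi(L)+\max\bigl(\chi(L)-\chi(L-\tC),0\bigr),
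\]
which is the assertion.
\end{proof}

\section{Topology and Spin$^c$ structures}\label{sec:top}

In this section and the next, $X$ is definite.

\subsection{The manifolds $N$ and $W$}
Join the points of $E\cap\tC$ by a chain of $n-1$ arcs in $\tC$. Attach the connected components of $E$ that miss $\tC$ by further arcs, disjoint from $\tC$, without creating a loop. Let $N$ be a closed regular neighborhood of the union of $E$ and these arcs.

Then $N$ is a boundary connected sum of negative definite plumbings of spheres along trees. It is simply connected, $H_2(N)$ has basis $E_1,\dots,E_r$, and $Y=\partial N$ is a rational homology sphere. The intersection $\tC\cap N$ is a disk, Poincar\'e dual to $\gamma=[\tC]|_N\in H^2(N)$. Its oriented boundary $K\subset Y$ is a connected sum of circle fibers, one for each $z_i$. In other words, $K$ is the plumbed knot given by the dual graph of $E+\tC$, with the vertex $\tC$ left unweighted.

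Let $B$ be a small ball around a point of $\tC\setminus N$. Let $W$ be the closure of $Z\setminus(N\cup B)$, with the orientation \emph{opposite} to the complex one. It is a cobordism from $S^3$ to $Y$. The Mayer--Vietoris sequence identifies $H^2(W;\R)$ with the orthogonal complement of the $E_v$, and gives $b_1(W)=b_1(Z)$. Thus $W$ is negative definite, and $b_1(W)=0$ by Lemma~\ref{lem:b1}.

The surface $\tC\cap W$, also with reversed orientation, is an annulus from the unknot to $K$. Its Poincar\'e dual in $W$ is $[\tC]|_W$.

\subsection{Spin$^c$ structures}
Let $V$ be a negative definite 4--manifold bounded by rational homology spheres. For a Spin$^c$ structure $\fs$ on $V$ write
\[
w_V(\fs)=\frac{c_1(\fs)^2+b_2(V)}4 .
\]
A divisor $L$ on $Z$ gives a Spin$^c$ structure $\fs_L$, the twist by $L$ of the structure defined by the complex structure. It has $c_1(\fs_L)=2L-K_Z$. We use the same symbol for its restrictions.

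\begin{lemma}\label{lem:spinc}
Fix a Weil divisor $A$, and let $L$ range over the divisors with $\pi_*L=A$.
\begin{enumerate}
\item The restriction of $\fs_L$ to $W$ does not depend on $L$. Call its restriction to $Y$ $\ft$.
\item The restrictions of the $\fs_L$ to $N$ are all the extensions of $\ft$ over $N$.
\end{enumerate}
Moreover, every divisor $L$ on $Z$ satisfies
\begin{equation}\label{eq:rr}
2\chi(L)=w_N(\fs_L)-w_W(\fs_L).
\end{equation}
\end{lemma}
\begin{proof}
The divisors over $A$ form a coset of $\bigoplus\Z E_v$. The classes $E_v$ vanish on $W$, and they generate the image of $H^2(N,Y)$ in $H^2(N)$. This proves (1) and (2).

By the Riemann--Roch and signature theorems, $8\chi(L)=(2L-K_Z)^2-\sign(Z)$. With our orientations, the square is $c_1(\fs_L|_N)^2-c_1(\fs_L|_W)^2$, and the signature is $b_2(W)-b_2(N)$. This gives \eqref{eq:rr}.
\end{proof}

\section{Heegaard Floer theory}

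Let $\F=\Z/2$. For a knot $K$ in a rational homology sphere $Y$ and a Spin$^c$ structure $\ft$ on $Y$, let $\CFK(Y,K,\ft)$ be the knot Floer complex over $\F[\mathsf U,\mathsf V]$. It has two absolute gradings $(\mathrm{gr}_w,\mathrm{gr}_z)$. The variables $\mathsf U$ and $\mathsf V$ have bidegrees $(-2,0)$ and $(0,-2)$, and the generator for the unknot in $S^3$ has bidegree $(0,0)$.

Setting $\mathsf V=1$ recovers $\mathit{CF}^-(Y,\ft)$. After inverting both variables the homology is free of rank one. We call a homology class \emph{non-torsion} if no monomial annihilates it. Let $T_\ft\subset\Q^2$ be the set of bidegrees of homogeneous non-torsion classes. Modulo torsion, the homology has dimension one in the bidegrees belonging to $T_\ft$ and vanishes in all others.

\subsection{Classes from negative definite cobordisms}
The next lemma is a standard use of link cobordism maps; compare \cite{Ze2,HR}.

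\begin{lemma}\label{lem:cob}
Let $V$ be a connected negative definite cobordism from $S^3$ to $Y$ with $b_1(V)=0$. Let $\Sigma\subset V$ be an annulus from the unknot to $K$. For every Spin$^c$ structure $\fs$ on $V$ extending $\ft$,
\[
\bigl(w_V(\fs),\,w_V(\fs-PD[\Sigma])\bigr)\in T_\ft .
\]
\end{lemma}
\begin{proof}
Decorate $\Sigma$ with two parallel arcs joining its ends. Zemke \cite{Ze1} associates to these data a chain map $\F[\mathsf U,\mathsf V]\to\CFK(Y,K,\ft)$. By \cite[Theorem 1.4]{Ze2} it shifts $\mathrm{gr}_w$ by
\[
\tfrac14\bigl(c_1(\fs)^2-2\chi(V)-3\sign(V)\bigr)=w_V(\fs),
\]
and it shifts $\mathrm{gr}_z$ by the same expression for $\fs-PD[\Sigma]$.

At $\mathsf V=1$ this map becomes the Ozsv\'ath--Szab\'o map of $(V,\fs)$; see \cite{Ze1,Ze2}. The latter is an isomorphism on $\mathit{HF}^\infty$, by the proof of \cite[Theorem 9.6]{OS1}. Hence the image of $1$ is non-torsion.
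\end{proof}

\subsection{The knot lattice complex}
We return to $N$, $Y$, $K$ and $\gamma$ from Section~\ref{sec:top}. The extensions of $\ft$ over $N$ form an affine lattice over $\bigoplus\Z E_v$. They are therefore the vertices of a cubical decomposition of $\R^r$. Give a cube $Q$ the bidegree
\[
\Bigl(\dim Q+\min_{\fs}w_N(\fs),\ \dim Q+\min_{\fs}w_N(\fs-\gamma)\Bigr),
\]
where $\fs$ runs over the vertices of $Q$.

The \emph{knot lattice complex} $\mathbb L_\ft$ is the free $\F[\mathsf U,\mathsf V]$--module on the cubes. Its differential is the cubical boundary, with each face multiplied by the monomial that makes the differential homogeneous of bidegree $(-1,-1)$.

\begin{theorem}[{\cite[Theorem 1.1]{BLZ2}; see also \cite{OSS}}]\label{thm:lattice}
Suppose that the plumbing graph, including its unweighted vertex, is a tree. Then $\bigoplus_\ft H_*(\CFK(Y,K,\ft))$ and $\bigoplus_\ft H_*(\mathbb L_\ft)$ are isomorphic as absolutely bigraded $\F[\mathsf U,\mathsf V]$--modules.
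\end{theorem}

The theorem is stated in \cite{BLZ2} over the power series ring. Since $N$ is negative definite, each bigraded piece of $\mathbb L_\ft$ is finite dimensional, so completion does not affect homogeneous elements.

\begin{proposition}\label{prop:T}
The set $T_\ft$ is equal to
\[
\Lambda_\ft=\bigl\{\bigl(w_N(\fs)-2a,\ w_N(\fs-\gamma)-2b\bigr)\ :\ \fs|_Y=\ft,\ a,b\in\Z_{\ge0}\bigr\}.
\]
\end{proposition}
\begin{proof}
Remove from $N$ a small ball centered on the disk $\tC\cap N$. Lemma~\ref{lem:cob}, applied to the resulting cobordism, gives $\Lambda_\ft\subset T_\ft$.

After inverting $\mathsf U$ and $\mathsf V$ and rescaling the generators, $\mathbb L_\ft$ becomes the cellular chain complex of $\R^r$. So every vertex is non-torsion, and every cycle made of cubes of positive dimension is torsion. A homogeneous non-torsion cycle must therefore contain a term $\mathsf U^a\mathsf V^b\fs$ with $\fs$ a vertex. Thus $\Lambda_\ft$ is the set of bidegrees of non-torsion classes of $\mathbb L_\ft$. In each of these bidegrees the homology modulo torsion has dimension one.

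Suppose that the graph is a tree. By Theorem~\ref{thm:lattice}, each bidegree lies in as many of the finitely many sets $T_\ft$ as of the sets $\Lambda_\ft$. Together with $\Lambda_\ft\subset T_\ft$, this forces equality for every $\ft$.

In general $Y=Y_0\#Y_1\#\cdots\#Y_s$, where $(Y_0,K)$ is given by a tree and the other $Y_l$ are the links of the singular points off $C$. Apply the tree case to any fiber in $Y_l$ and look at the first coordinate. This shows that the correction term $d(Y_l,\ft|_{Y_l})$ is the maximum of $w$ over the extensions to the corresponding plumbing. Hence adding the summand $Y_l$ translates both coordinates of $\Lambda_\ft$ by this correction term. By the K\"unneth formula it does the same to $T_\ft$.
\end{proof}

\subsection{From Floer classes to divisors}

\begin{proposition}\label{prop:L}
For every Weil divisor $A$ on $X$ there is a divisor $L$ on $Z$ such that
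\[
\pi_*L=A,\qquad\chi(L)\ge0,\qquad\chi(L-\tC)\ge0 .
\]
\end{proposition}
\begin{proof}
Choose any $L_0$ with $\pi_*L_0=A$, and let $\ft=\fs_{L_0}|_Y$. Lemma~\ref{lem:cob}, applied to $W$ and the annulus $\tC\cap W$, gives
\[
\bigl(w_W(\fs_{L_0}),\,w_W(\fs_{L_0-\tC})\bigr)\in T_\ft .
\]
By Proposition~\ref{prop:T} and Lemma~\ref{lem:spinc}(2), there are a divisor $L$ over $A$ and integers $a,b\ge0$ with
\[
w_W(\fs_{L_0})=w_N(\fs_L)-2a,\qquad w_W(\fs_{L_0-\tC})=w_N(\fs_{L-\tC})-2b .
\]
By Lemma~\ref{lem:spinc}(1) we may replace $L_0$ by $L$ on the left-hand sides. Now \eqref{eq:rr} reads $\chi(L)=a$ and $\chi(L-\tC)=b$.
\end{proof}

\section{Constraints on rational cuspidal curves}

\subsection{Curves on definite surfaces}
We can now prove the main result.

\begin{theorem}\label{thm:main}
Let $C$ be a rational cuspidal curve on a definite surface $X$. Let $A$ be a Weil divisor and $e=e(A)$. Then
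\begin{equation}\label{eq:main}
h^0(C,\cO_C(A))\ \le\ R_1^A\diamond\cdots\diamond R_n^A(e+1)\ \le\ \chi(\cO_X(A)).
\end{equation}
If the linear systems $|K_X-A|$ and $|A-C|$ are empty, in particular if $K_X\cdot C<A\cdot C<C^2$, then
\[
R_1^A\diamond\cdots\diamond R_n^A(e+1)=h^0(X,\cO_X(A))=h^0(C,\cO_C(A)).
\]
\end{theorem}

Here intersection numbers of Weil divisors are taken in the sense of Mumford.

\begin{proof}
The first inequality is Lemma~\ref{lem:bezout}. The second follows from Lemma~\ref{lem:upper} and Proposition~\ref{prop:L}.

If $|K_X-A|$ is empty, then $h^2(\cO_X(A))=0$ by Serre duality. If $|A-C|$ is empty, then restriction to $C$ is injective on sections of $\cO_X(A)$. Under both assumptions
\[
\chi(\cO_X(A))\le h^0(X,\cO_X(A))\le h^0(C,\cO_C(A)),
\]
and \eqref{eq:main} forces equality throughout.

Finally, since $h^{1,1}(Z)=r+1$, every curve on $X$ is numerically a positive multiple of an ample divisor. A divisor that meets $C$ negatively therefore has empty linear system.
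\end{proof}

\subsection{Del Pezzo surfaces and the proof of Theorem~\ref{thm:first}}
The next statement contains Theorem~\ref{thm:first}.

\begin{theorem}\label{thm:dp}
Let $X$ and $C$ be as in Theorem~\ref{thm:first}. Then every Weil divisor $A$ satisfies
\[
R^A(e(A)+1)=h^0(C,\cO_C(A)).
\]
If $A\cdot C<C^2$, this number is also $h^0(X,\cO_X(A))$.
\end{theorem}
\begin{proof}
We first note that $e(A)\le A\cdot C$. Indeed, choose $m>0$ with $mA$ Cartier. Multiplication of sections gives a nonzero map $\cO(me(A))\to\nu^*\cO_X(mA)$, and we compare degrees.

If $K_X\cdot C<A\cdot C<C^2$, apply Theorem~\ref{thm:main}. If $A\cdot C\le K_X\cdot C$, then $e(A)\le A\cdot C<0$, and all three numbers vanish.

Suppose that $A\cdot C\ge C^2$. Put $A'=K_X+C-A$, $e=e(A)$ and $e'=e(A')$, so that $e'\le K_X\cdot C<0$. Divisorial sheaves on a normal surface are Cohen--Macaulay. Dualizing the sequence that defines $\cO_C(A')$ therefore gives
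\[
\mathcal Hom_C(\cO_C(A'),\omega_C)=\mathcal Ext^1_X(\cO_C(A'),\omega_X)=\cO_C(A).
\]
The inclusion $\cO_C(A')\subset\nu_*\cO(e')$ thus dualizes to an inclusion $\nu_*\cO(-2-e')\subset\cO_C(A)$, which is an equality away from the $z_i$.

Since $-2-e'\ge-1$, the sheaf $\cO_C(A)$ contains $\cF=\nu_*\cO(e)(-\sum k_iz_i)$ for some $k_i$ with sum $e+1$. The sheaf $\cF$ has no cohomology, and its colength is $\sum R_i^A(k_i)$. Hence
\[
h^0(C,\cO_C(A))=\sum R_i^A(k_i)\ge R^A(e+1).
\]
Lemma~\ref{lem:bezout} gives the opposite inequality.
\end{proof}

\subsection{Real surfaces}
For curves with one cusp, a symmetry can take the place of definiteness. It is then enough for the Picard rank to be one over $\R$. The surfaces concerned include the ellipsoid and the minimal real del Pezzo surfaces of degrees $2$ and $1$ of real rank one. Their complex Picard ranks are $2$, $8$ and $9$.

\begin{theorem}\label{thm:real}
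Let $X$ be a smooth projective surface over $\R$ which is rational over $\C$ and has Picard rank one over $\R$. Let $C\subset X$ be a real curve whose complexification is rational cuspidal with exactly one singular point, with counting function $R$. Then every real divisor $A$ satisfies
\[
R(A\cdot C+1)=h^0(C,\cO_C(A)).
\]
If $A\cdot C<C^2$, this number is also $h^0(X,\cO_X(A))$.
\end{theorem}

We use the following result of Baraglia. It combines his Fr{\o}yshov inequality for the invariants $\delta^R_j$ with the fact that these invariants all equal $d/2$ on an $L$--space.

\begin{theorem}[\cite{Ba}]\label{thm:ba}
Let $V$ be a compact connected oriented smooth $4$--manifold with $b_1(V)=0$, whose boundary $M$ is an $L$--space. Let $\sigma$ be an orientation-preserving smooth involution of $V$ whose fixed set is a surface meeting $M$. Let $\fs$ be a Spin$^c$ structure that is Real for $\sigma$, meaning that $\sigma$ lifts to an antilinear involution of its spinor bundles compatible with Clifford multiplication. If $\sigma$ acts trivially on $H^+(V;\R)$, then
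\[
c_1(\fs)^2-\sign(V)\le4d(M,\fs|_M).
\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:real}]
The classes $A$, $C$ and $K_X$ are proportional, and $-K_X$ is ample. Let $K\subset S^3$ be the link of the cusp and $g$ its genus. Put $q=C^2$, so that $q=2g-2-K_X\cdot C\ge2g-1$.

If $A\cdot C<q$, then $C-A$ is ample. Kodaira vanishing gives $h^0(X,\cO_X(A))=h^0(C,\cO_C(A))$, which is the last assertion.

If $A\cdot C<0$, both sides of the first assertion vanish. If $A\cdot C>2g-2$, both equal $A\cdot C+1-g$. So assume $0\le A\cdot C\le2g-2$. Then $h^2(\cO_X(A))=0$. By Lemma~\ref{lem:bezout} it suffices to prove $R(A\cdot C+1)\le\chi(\cO_X(A))$.

Let $\sigma$ be complex conjugation, and choose a small $\sigma$--invariant regular neighborhood of $C$. As in \cite[Section 3]{BL}, its boundary is $M=S^3_q(K)$. This is an $L$--space, because algebraic knots are $L$--space knots \cite{He} and $q\ge2g-1$. Let $V$ be the closure of the complement, with reversed orientation. Then $\partial V=M$, $b_1(V)=0$ and $\sign(V)=1-\sign(X)$. The cusp is a real point, so the surface $X(\R)$ meets $M$.

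On $H^2(X)=\operatorname{Pic}(X_\C)$, the map $\sigma^*$ is the negative of the Galois action. By the rank assumption, $\sigma^*$ is therefore the identity on $C^\perp=H^2(V;\R)$. The Spin$^c$ structure $\fs_A$, with first Chern class $c=2A-K_X$, is Real because $A$ is a real divisor. Since $c$ is proportional to $C$, it is torsion on $V$. Theorem~\ref{thm:ba} gives
\[
\sign(X)-1\le4d(M,\fs_A|_M).
\]

The large surgery formula \cite[Theorem 4.4]{OS2}, in the form computed in \cite[Section 4]{BL}, states that
\[
4d(S^3_q(K),\fs_m)=\frac{(q-2m)^2}{q}-1-8R(g-m)\qquad\text{for }|m|\le q/2 .
\]
Here $\fs_m$ extends over the neighborhood of $C$ with $\langle c_1,C\rangle+q=2m$. The conjugate of $\fs_A|_M$ is $\fs_m$ for $m=g-1-A\cdot C$, which lies in the stated range. Conjugation preserves $d$, and $(q-2m)^2/q=(c\cdot C)^2/q=c^2$. We conclude that
\[
8R(A\cdot C+1)\le c^2-\sign(X)=8\chi(\cO_X(A)).\qedhere
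\]
\end{proof}

\section{Examples and applications}

\subsection{A curve on a cubic surface}
The cubic $X=\{wz^2=x^3+y^2z\}\subset\CP^3$ has a single singular point, of type $E_6$. It has Picard rank one and is not toric. Let $C\subset X$ be the closure of the image of
\[
t\mapsto[x:y:z:w]=[t^3:t:1:t^9+t^2].
\]
This curve has degree $9$ and lies on the cubic $y^3=xz^2$. It is therefore a complete intersection, of arithmetic genus $10$.

The only singular point of $C$ is at $t=\infty$, the singular point of $X$. There $x/w$, $y/w$ and $z/w$ vanish to orders $6$, $8$ and $9$. The semigroup
\[
\langle6,8,9\rangle=\{0,6,8,9,12,14,15,16,17,18,20,21,\dots\}
\]
has exactly ten gaps, so it is the semigroup of the cusp. This cusp is not planar. We find $R(10)=4$ and $R(19)=10$. These are the dimensions of the spaces of linear and quadratic forms, in agreement with Theorem~\ref{thm:first}.

\subsection{Applications}
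For a curve with one cusp, the equality determines all contact orders.

\begin{proposition}
In Theorem~\ref{thm:main}, suppose that $z_1$ is the only singular point of $C$, and that $|K_X-A|$ and $|A-C|$ are empty. Then the vanishing orders along $C$ at $z_1$ of the nonzero global sections of $\cO_X(A)$ are exactly the elements of $S_1^A\cap[0,e]$.
\end{proposition}
\begin{proof}
These orders form a subset of $S_1^A\cap[0,e]$ with $h^0(X,\cO_X(A))=R_1^A(e+1)$ elements.
\end{proof}

The Matsuoka--Sakai inequality $d<3p$ for plane curves was deduced from Theorem~\ref{thm:BL} in \cite{BL}, following \cite{FLMN}. It generalizes as follows.

\begin{proposition}\label{prop:ms}
Let $C$ be a rational cuspidal curve on a definite surface $X$, and let $p$ be its largest multiplicity. Every Cartier divisor $A$ with $K_X\cdot C<A\cdot C<C^2$ satisfies
\[
A\cdot C<p\cdot h^0(X,\cO_X(A)).
\]
The same holds for real divisors in the setting of Theorem~\ref{thm:real}.
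\end{proposition}
\begin{proof}
Each $S_i$ contains all multiples of a positive integer not exceeding $p$, so $R_i(k)\ge k/p$ for all $k$. Hence $R^A(A\cdot C+1)\ge(A\cdot C+1)/p$.
\end{proof}

For instance, on a del Pezzo surface of degree one with an $E_8$ point, a rational cuspidal curve in $|-dK_X|$ with $d\ge2$ has a point of multiplicity greater than $d/2$.

On the ellipsoid, a real curve of bidegree $(d,d)$ as in Theorem~\ref{thm:real} satisfies
\[
R(2jd+1)=(j+1)^2\qquad\text{for }0\le j<d .
\]
Its cusp also has multiplicity greater than $d/2$.

\subsection{Failure in rank two}

\begin{example}\label{ex:ranktwo}
There is an irreducible plane sextic whose only singular points are a node and a cusp of type $A_{18}$; see \cite{ACC}. Let $X$ be the blow-up of the plane at the node, with exceptional curve $E$, and let $H$ be the pullback of a line. The proper transform $C\sim6H-2E$ is rational cuspidal, and its only cusp has semigroup $\langle2,19\rangle$.

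Both $H-K_X$ and $C-H$ are ample, so $|K_X-H|$ and $|H-C|$ are empty. Kodaira vanishing gives $h^0(C,\cO_C(H))=h^0(X,\cO_X(H))=3$. On the other hand,
\[
R(H\cdot C+1)=R(7)=4 .
\]
So the conclusion of Theorem~\ref{thm:main} fails on a smooth del Pezzo surface of Picard rank two.
\end{example}

\end{document}
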